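# Local rigidity of Julia sets: a short proof by zooming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Xie proved that a local holomorphic, real analytic or $C^1$ diffeomorphism between two Julia sets forces an algebraic relation between the rational maps, provided it respects a pair of measures with positive Lyapunov exponent. We give a short proof of all three cases, and of their companion theorem on conical points. Beyond textbook facts we quote only a theorem of Eremenko and van Strien, which the original proof also uses.

## 1. The theorem

Let $f,g$ be rational maps of degree at least 2. Write $J_g$ for the Julia set and $\mu_g$ for the measure of maximal entropy.

- $g$ is *exceptional* if it is conjugate to a power map, to plus or minus a Chebyshev polynomial, or to a Lattès map.
- $J_g$ is *smooth* if it is $\mathbb P^1$, a circle, or an arc of a circle.
- $C_g$ is the circle containing $J_g$ if there is one, and $\mathbb P^1$ otherwise.
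- $x\in J_g$ is *conical* if, for some $r>0$ and infinitely many $n$, the map $g^n$ sends a neighbourhood of $x$ biholomorphically onto $B(g^n(x),r)$.
- An irreducible algebraic curve in $\mathbb P^1\times\mathbb P^1$ is *special* if it dominates both factors and is preperiodic under $(f^a,g^b)$ for some $a,b\ge1$.

**Theorem** (Ji–Xie [JX, Theorems 1.7 and 1.10]). *Suppose one of $f,g$ is non-exceptional. Let $U$ be a connected open set meeting $J_g$, with $U\cap C_g$ connected. Let $h:U\to h(U)\subset\mathbb P^1$ be a $C^1$ diffeomorphism such that*

**(J)** *$h(U\cap J_g)=h(U)\cap J_f$ and, if $J_f$ is smooth, $h_*\mu_g$ is proportional to $\mu_f$ on $h(U)$.*

*Assume also one of the following.*

**(M)** *There are non-atomic ergodic invariant probability measures $\mu$ for $f$ and $\nu$ for $g$, with positive Lyapunov exponents, such that $\nu(U)>0$ and $h_*\nu$ is equivalent to $\mu$ on $h(U)$.*

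**(C)** *The non-conical points of $J_g$ have Hausdorff dimension $0$.*

*Then:*

1. *If $h$ is holomorphic, its graph $\{(h(z),z):z\in U\}$ lies in a special curve.*
2. *If $h$ is real analytic and preserves orientation, its graph over $U\cap C_g$ lies in a special curve. If moreover $J_f$ or $J_g$ is not contained in a circle, then $h$ is holomorphic.*
3. *In general, after possibly replacing $f$ by $\bar f(z)=\overline{f(\bar z)}$, some special curve is periodic under some $(f^a,g^b)$. If $J_f$ or $J_g$ is $\mathbb P^1$, then $h$ is holomorphic or antiholomorphic.*

The condition $\nu(U)>0$ keeps (M) from being vacuous. It is stated in Theorems 4.1, 6.1 and 7.1 of [JX], which their Theorem 1.7 summarizes.

### Previous work

Levin [Le] proved that local holomorphic symmetries of a non-exceptional Julia set are discrete. Levin and Przytycki [LP] used this at a typical point to study maps with the same measure of maximal entropy. Luo [Lu] treated the local problem for a class of polynomials. Dujardin, Favre and Gauthier [DFG] proved (1) for the measures of maximal entropy, assuming two-sided density bounds and that $h$ sends a repelling periodic point to a preperiodic point. The only proof of the full theorem that I know is the one in [JX].

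### What is new

The contribution is the proof. It treats the three cases together and makes the following replacements.

| Step | In [JX] | Here |
|---|---|---|
| Scales good for both maps | Pesin theory and matching of two sets of times | Montel and pigeonhole (Lemma 6) |
| Discreteness | Levin's theorem, a real analytic variant, Zdunik's theorem | Proved directly (Lemmas 1, 2) |
| Conformality | Sullivan's rigidity of repellers, classification of linear repellers, a horseshoe rigidity theorem | A real-valued holomorphic derivative is constant (Proposition 5(a)) |
| Algebraicity | A horseshoe, theorems of Inou and Eremenko | Uniformization and Lemma 2 (Proposition 5(b)) |
| $C^1$ case | Difference sets and distortion estimates | One inequality that passes to limits (Lemma 6(b), Proposition 7) |

Several ideas are borrowed. Rescaling symmetries into translations is due to Levin, and in $C^1$ form to [JX, §3]. Passing to a tangent map and rescaling it again comes from [JX, §§6–7]. Uniformizing the analytic continuation of a local conjugacy follows Buff–Epstein [BE] and Inou [I]. The end of Lemma 1 is a case of Ritt's theorem on periodic Poincaré functions. Our zooms are rescaling limits as in Lyubich–Minsky [LM], and the choice of scales in Proposition 7 is a form of Pliss's lemma.

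## 2. Conventions

We use standard facts on Julia sets and on $\mu_g$ from [M1, PU]. In particular, $\mu_g$ is non-atomic and ergodic, has support $J_g$ and positive exponent, and satisfies $g^*\mu_g=(\deg g)\mu_g$. A map is exceptional exactly when some iterate is a finite quotient of an affine map of a cylinder or torus $\mathbb C/\Lambda$ [M2]. In that case $\mu_g$ lifts to Lebesgue measure on a line or on $\mathbb C$.

**Theorem E** ([ES, Theorem 1 and the paragraph after Corollary 1]). *Let $W$ be a non-empty relatively open subset of $J_g$. If all repelling periodic points in $W$ have real multipliers, then $J_g$ lies in a circle or $g$ is Lattès. If $W$ lies in a $C^1$ curve, then $J_g$ lies in a circle.*

A Julia set with interior is $\mathbb P^1$. A Julia set that lies in a circle and contains an arc is an iterated image of that arc, so it is connected and hence smooth. Thus, under (J), each of the properties "is $\mathbb P^1$", "lies in a circle" and "is smooth" holds for both Julia sets or for neither.

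Let $\mathcal J_g$ denote the set $J_g$ if it is not smooth, and the measure $\mu_g$ up to a positive constant factor if it is smooth. We can pull $\mathcal J_g$ back by diffeomorphisms and by non-constant holomorphic maps. We have $g^*\mathcal J_g=\mathcal J_g$, and (J) says that $h^*\mathcal J_f=\mathcal J_g$. A *symmetry* of $g$ is a $C^1$ diffeomorphism $\sigma$, defined on a connected open set meeting $J_g$, with $\sigma^*\mathcal J_g=\mathcal J_g$.

Convergence of maps means local $C^1$ convergence. We use two simple observations.

**Limits.** An identity $u_j^*\mathcal J_f=v_j^*\mathcal J_g$ passes to limits $u,v$ that are local diffeomorphisms. Indeed, the local inverses converge and Julia sets are closed. In the smooth case the pulled-back measures converge weakly, and when the limits are non-zero the constants of proportionality converge too.

**Preimages.** If $Z$ is special, so is every component of $E^{-1}(Z)$, where $E=(f^m,g^n)$. Indeed, let $Y$ be the union of the finitely many curves in the orbit of $Z$ under $F=(f^a,g^b)$. Since $F$ commutes with $E$, it maps the curve $E^{-1}(Y)$ into itself.

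## 3. Symmetries are discrete

In Lemmas 1 and 2, $g$ is non-exceptional. If $J_g$ lies in a circle, let $P$ be the set of all repelling periodic points. Otherwise let $P$ be the set of those with non-real multiplier. By Theorem E, $P$ is dense in $J_g$.

**Lemma 1.** *If symmetries $\sigma_j$ converge to the identity near $p\in P$, then $\sigma_j(p)=p$ for large $j$.*

*Proof.* Let $p$ have period $\ell$ and multiplier $\lambda$. Let $\theta:\mathbb C\to\mathbb P^1$ be its Poincaré function, so that
$$\theta(0)=p,\qquad \theta'(0)\neq0,\qquad \theta(\lambda z)=g^\ell(\theta(z)).$$
Multiplication by $\lambda$ preserves $\theta^*\mathcal J_g$. Put $L=\theta^{-1}(J_g)$, and use $\theta$ as a coordinate near $p$.

Suppose $\sigma_j(0)\ne0$ infinitely often. Along a subsequence there are $k_j\to\infty$ with $\lambda^{k_j}\sigma_j(0)\to a\neq0$. Then
$$\lambda^{k_j}\sigma_j(\lambda^{-k_j}z)\longrightarrow z+a\quad\text{on }\mathbb C.$$
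So the closed group of translations preserving $\theta^*\mathcal J_g$ contains every $\lambda^{-k}a$. Its identity component $T$ is therefore a line or $\mathbb C$, and $\lambda T=T\subset L$.

If $T$ is a line, then $\lambda$ is real, so $J_g$ lies in a circle. Then $L=T$ near $0$, and hence everywhere by scaling. So in both cases $L=T$ and $J_g$ is smooth. Translation by $t\in T$ multiplies $\theta^*\mu_g$ by a constant $c(t)$, and $c(t)=c(\lambda^{-k}t)\to1$. Thus $\theta^*\mu_g$ is a multiple of Lebesgue measure on $L$.

Let $y\in J_g$ be outside the countable set of critical values of $\theta$, and let $z,w\in\theta^{-1}(y)$. The holomorphic germ $\tau$ with $\tau(z)=w$ and $\theta\circ\tau=\theta$ preserves $\theta^*\mu_g$. So $|\tau'|=1$ if $L=\mathbb C$, and $\tau'=\pm1$ on $L$ if $L$ is a line. Either way $\tau$ is a Euclidean motion.

The discrete group $\Gamma$ of orientation-preserving motions that leave $\theta$ invariant is therefore transitive on these fibres. Since $\theta$ is transcendental, $\Gamma$ is infinite. So its translations form a non-trivial subgroup $\Lambda$ of finite index. The functional equation gives $\lambda\Lambda\subset\Lambda$. The induced map $\mathbb C/\Lambda\to\mathbb P^1$ has uncountably many finite fibres, so it has finite degree by Picard's theorem. Hence $g$ is exceptional, a contradiction. ∎

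**Lemma 2.** *Let $\sigma_j\to\mathrm{id}$ be symmetries with a common domain. Suppose that they are holomorphic, or that they are real analytic and $J_g$ is not in a circle. Then $\sigma_j=\mathrm{id}$ for large $j$.*

*Proof.* Work on a small round disc $\Delta$ centred at $0$, in the linearizing coordinate of a point of $P$ in the domain. Let $\lambda$ be the multiplier. For a symmetry $\sigma$ on $\Delta$ fixing $0$, put
$$\delta(\sigma)=\sup_\Delta\|d\sigma-I\|,\qquad \sigma^{[k]}(z)=\lambda^k\sigma(\lambda^{-k}z).$$
Each $\sigma^{[k]}$ is such a symmetry, and $\delta(\sigma^{[k]})\le\delta(\sigma)$. By Lemma 1, for each $q\in P\cap\Delta$ there is $\varepsilon(q)>0$ such that $\delta(\sigma)<\varepsilon(q)$ implies $\sigma(q)=q$.

Choose non-zero $q_1,q_2\in P\cap\Delta$. If $J_g$ is not in a circle, use Theorem E to choose them independent over $\mathbb R$. For large $j$, the map $\sigma=\sigma_j$ fixes $0$ and has $\delta(\sigma)<\min_i\varepsilon(q_i)$. So every $\sigma^{[k]}$ fixes $q_1$ and $q_2$.

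Suppose $\sigma\neq\mathrm{id}$, and let $Q\ne0$ be the lowest homogeneous term in the Taylor series of $\sigma-\mathrm{id}$. Then
$$\sigma^{[k]}(q)=q\ \text{ for all large }k\quad\Longrightarrow\quad Q(q)=0.\tag{1}$$
To see this, note that $\sigma-\mathrm{id}$ vanishes at $\lambda^{-k}q$, and let $k\to\infty$ along a sequence with $(\lambda/|\lambda|)^k\to1$.

Thus $Q(q_1)=Q(q_2)=0$. In the holomorphic case $Q=cz^l$, and this is absurd. In the other case it shows that $Q$ is not linear. So $d\sigma(0)=I$ and $\delta(\sigma^{[k]})\to0$. Now (1) applies to every $q\in P\cap\Delta$. Hence $J_g\cap\Delta$ lies in $\{Q=0\}$, a finite union of lines. This contradicts Theorem E. ∎

**Both maps in the Theorem are non-exceptional.** Suppose that $f$ is exceptional and $g$ is not. Near all but finitely many points of $J_f$, small translations in the affine model of $f$ give symmetries that have no fixed point and tend to the identity. Conjugating them by $h$ contradicts Lemma 1. For the opposite case use $h^{-1}$.

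From now on $f$ and $g$ are both non-exceptional.

## 4. Zooms and tangent links

A *pair* $(\phi,\psi)$ consists of two non-constant holomorphic germs $(\mathbb C,0)\to\mathbb P^1$ with $\phi(0)\in J_f$ and $\psi(0)\in J_g$. A *zoom* of the pair is a sequence
$$\phi_j(z)=f^{m_j}(\phi(r_jz)),\qquad \psi_j(z)=g^{n_j}(\psi(r_jz)),\qquad 0<r_j\to0,$$
that converges near $0$ to non-constant maps $\phi_\infty,\psi_\infty$. Then $m_j,n_j\to\infty$, and the limit is again a pair. We do not require injectivity, and this is why Pesin theory will not be needed.

A *link* $(\phi,\eta,\psi)$ is a pair together with a germ $\eta$ of $C^1$ diffeomorphism of $(\mathbb C,0)$ such that
$$(\phi\circ\eta)^*\mathcal J_f=\psi^*\mathcal J_g .$$

**Lemma 3.** *Take a link $(\phi,\eta,\psi)$ and a zoom of $(\phi,\psi)$. Put $A=d\eta(0)$ and $\eta_j(z)=\eta(r_jz)/r_j$. Then $(\phi_\infty,A,\psi_\infty)$ is a link, which we call the tangent link.*

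*Suppose further that $\eta$ is holomorphic, or that $\eta$ is real analytic and $J_g$ is not in a circle. Then near some point $z_0$, which may be taken arbitrarily close to $0$, there are holomorphic maps $\tau_j\to\mathrm{id}$ with*
$$\phi_j\circ\eta_j=\phi_\infty\circ A\circ\tau_j,\qquad \psi_j=\psi_\infty\circ\tau_j\qquad\text{for large }j.\tag{2}$$

*Proof.* We have $\eta_j\to A$, and $(\phi_j\circ\eta_j)^*\mathcal J_f=\psi_j^*\mathcal J_g$ on a fixed disc. This identity passes to the limit on a small punctured disc. The origin lies in both pulled-back Julia sets and carries no mass, so we obtain a link.

Since $J_g$ is perfect, we can choose a small $z_0\neq0$ with $\psi_\infty(z_0)\in J_g$. Both $\psi_\infty$ and $\phi_\infty\circ A$ are invertible near $z_0$. There put
$$\tau_j=\psi_\infty^{-1}\circ\psi_j,\qquad \tilde\tau_j=(\phi_\infty\circ A)^{-1}\circ\phi_j\circ\eta_j.$$
Both tend to the identity, and both pull $\psi_\infty^*\mathcal J_g$ back to $\psi_j^*\mathcal J_g$. So $\tilde\tau_j\circ\tau_j^{-1}$, read in the chart $\psi_\infty$, is a symmetry. Lemma 2 gives $\tilde\tau_j=\tau_j$ for large $j$. ∎

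## 5. Linear links are algebraic

**Lemma 4.** *Let $\chi$ be a non-constant meromorphic function on $\mathbb C$. Let $G_j$ be complex affine maps with $\chi\circ G_j=g^{n_j}\circ\chi$, where $n_j\ge1$, and $|G_j'|\to\infty$. If $w_j\to w$ and $G_j(w_j)$ is bounded, then $\chi(w)$ is periodic under $g$.*

*Proof.* We may assume that all $|G_j'|>1$. The fixed point $p_j$ of $G_j$ tends to $w$, because
$$G_j(w_j)-w_j=(G_j'-1)(w_j-p_j).$$
Every $G_j$ preserves $\chi^*\mathcal J_g$. If $p_i\neq p_j$, the commutator of $G_i$ and $G_j$ is a non-trivial translation. Its conjugates by powers of $G_i$ include non-trivial translations tending to the identity. This contradicts Lemma 2 near a non-critical point of $\chi$ in $\chi^{-1}(J_g)$. So all $p_j$ equal $w$, and $g^{n_j}(\chi(w))=\chi(w)$. ∎

**Proposition 5.** *Let $(\phi,A,\psi)$ be a link with $A$ real linear. Suppose that $(\phi,\psi)$ has a zoom and that $\psi(0)$ is not preperiodic under $g$.*

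*(a) If $J_g$ is not in a circle, then $A$ is complex linear or antilinear.*

*(b) If $A$ is complex linear, then $(\phi\circ A,\psi)$ takes its values in a special curve.*

*Proof.* In both cases (2) holds, with $\eta_j=A$. Fix a disc $D$ centred at $0$ such that $\phi_j\circ A$ and $\psi_j$ converge on $2D$, and take $z_0\in D$.

We may replace $(\phi,\psi)$ by a late term of its zoom. The subsequent terms form a zoom of the new pair, the hypotheses persist, and conclusion (b) transfers back by the observation on preimages. So we may assume that (2) holds for all $j\ge0$, where $(\phi_0,\psi_0)=(\phi,\psi)$, and that all $\tau_j$ are as close to the identity as we wish.

**(a)** Suppose $A$ is neither complex linear nor antilinear. If $AcA^{-1}$ is complex linear for some $c\in\mathbb C$, then $c$ is real. Otherwise $AiA^{-1}$ would be complex linear with square $-1$, hence equal to $\pm i$.

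By (2), $A\circ\tau_j\circ A^{-1}=\phi_\infty^{-1}\circ\phi_j$ is holomorphic. So $\tau_j'$ is real-valued, hence constant, and $\tau_j$ is affine. We may assume that $\tau_j(D)\subset2D$ and $\tau_0(0)\in D$. By the identity theorem, $\psi_j=\psi_\infty\circ\tau_j$ on all of $D$.

Define affine maps $G_j$ by $G_j(\tau_0(r_jz))=\tau_j(z)$. Then
$$\psi_\infty\circ G_j=g^{n_j}\circ\psi_\infty\quad\text{on the disc }\tau_0(r_jD).$$
For large $j$, this disc is compactly contained in its image $\tau_j(D)$ under $G_j$. Iterating one such equation extends $\psi_\infty$ meromorphically to $\mathbb C$, and then all the equations hold on $\mathbb C$. Lemma 4, with $w_j=w=\tau_0(0)$, shows that $\psi_\infty(w)=\psi(0)$ is periodic. This is a contradiction.

**(b)** Put $\Psi_j=(\phi_j\circ A,\psi_j)$ and $F_j=(f^{m_j},g^{n_j})$. Then
$$\Psi_j(z)=F_j(\Psi_0(r_jz))\ \text{ on }D,\qquad \Psi_j=\Psi_\infty\circ\tau_j\ \text{ near }z_0.$$

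We use the classical space $\mathcal R$ of all irreducible germs of analytic curves at points of $\mathbb P^1\times\mathbb P^1$. Puiseux parametrizations are charts that make each component of $\mathcal R$ a Riemann surface. The base point map $\Pi=(\pi_1,\pi_2):\mathcal R\to\mathbb P^1\times\mathbb P^1$ is holomorphic. A non-constant holomorphic map from a connected Riemann surface to $\mathbb P^1\times\mathbb P^1$ lifts uniquely to $\mathcal R$, by sending each point to the germ parametrized there.

In particular, $F_j\circ\Pi$ lifts to a holomorphic map $G_j:\mathcal R\to\mathcal R$. Its fibres are finite, because the preimage of a curve germ under the finite map $F_j$ has finitely many branches.

Let $\iota_j:D\to\mathcal R$ be the lift of $\Psi_j$. Since $\iota_j=\iota_\infty\circ\tau_j$ near $z_0$, all the $\iota_j$ take values in one component $X$. Since $G_j(\iota_0(r_jz))=\iota_j(z)$, each $G_j$ maps $X$ into itself. Put $w_j=\iota_0(r_jz_0)$. Differentiating at $z_0$, where $\iota_\infty'\neq0$, gives
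$$w_j\to\iota_0(0),\qquad G_j(w_j)\to\iota_\infty(z_0),\qquad \|G_j'(w_j)\|\to\infty\tag{3}$$
in any fixed conformal metric on $X$. By the Schwarz–Pick lemma, $X$ is not hyperbolic. So $X$ is compact, or is $\mathbb C$ or $\mathbb C^*$.

Suppose $X$ is $\mathbb C$ or $\mathbb C^*$. We show that $\Pi$ extends over the punctures. The $G_j$ have finite fibres, so they are rational by Picard's theorem. They cannot have degree one for all large $j$. On $\mathbb C^*$ they would preserve the metric $|dz/z|$, contrary to (3). On $\mathbb C$, Lemma 4 applied to $\pi_2$ would make $\psi(0)$ periodic.

So some $G=G_j\circ G_j$ has degree $e\ge2$. Near each puncture it is $\zeta\mapsto\zeta^e$ in a Böttcher coordinate. The rotation $\rho_l$ through $1/e^l$ of a turn satisfies $G^l\circ\rho_l=G^l$. Since $G$ preserves $\pi_2^*\mathcal J_g$, so does $\rho_l$. But $\rho_l\to\mathrm{id}$, so by Lemma 2 the function $\pi_2$ omits $J_g$ near the puncture. By Picard's theorem, $\pi_2$ extends over it. The same argument with $f$ applies to $\pi_1$.

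In all cases $\Pi$ extends to a compact connected Riemann surface. Its image is an irreducible algebraic curve that is invariant under the $F_j$ and contains $\Psi_0(D)$. This curve is special. ∎

## 6. Zooms exist

Give $\mathbb P^1$ the metric of the unit sphere, and put $D_k=\{|z|\le2^{-k}\}$. For a pair $(\phi,\psi)$ and large $k$, define the *escape time*
$$n(k)=\min\{n\ge0:\operatorname{diam}g^n(\psi(D_k))\ge1\}.$$
It is finite because $\psi(0)\in J_g$. It is non-decreasing in $k$ and tends to infinity. The maps
$$\psi^{(k)}(z)=g^{n(k)}(\psi(2^{-k}z))$$
form a normal family on the unit disc, since one iterate earlier their images have diameter less than 1. Define $m(k)$ and $\phi^{(k)}$ in the same way from $f$ and $\phi$, and put $s(k)=m(k)+n(k)$.

**Lemma 6.** *(a) If $k_j\to\infty$ and $s(k_j+1)-s(k_j)$ is bounded, then a subsequence of $(\phi^{(k_j)},\psi^{(k_j)})$ is a zoom. In particular, every pair with $s(k)=O(k)$ has a zoom.*

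*(b) If moreover $s(k_j+i)-s(k_j)\le Ni$ for all $i,j\geq 1$, then the limit pair also has a zoom.*

*Proof.* Pass to a subsequence that converges on the unit disc to $(\phi_\infty,\psi_\infty)$. Fix $i\ge1$ and suppose that $s(k_j+i)-s(k_j)\le B$ for all $j$. Along a further subsequence, $m(k_j+i)-m(k_j)$ and $n(k_j+i)-n(k_j)$ are constants $m,n\ge0$ with $m+n\le B$. In the limit,
$$\operatorname{diam}f^m(\phi_\infty(D_i))\ge1,\qquad\operatorname{diam}g^n(\psi_\infty(D_i))\ge1.$$

Taking $i=1$ shows that both limits are non-constant. If $s(k)=O(k)$, the increments of $s$ do not tend to infinity, so suitable $k_j$ exist. This proves (a).

In case (b), the same inequalities show that the function $s$ of the limit pair satisfies $s(i)\le Ni$. So (a) applies to that pair. ∎

A *chart at $x$* is an injective holomorphic germ $(\mathbb C,0)\to(\mathbb P^1,x)$.

**Proposition 7.** *Assume (M). For $\nu$-almost every $x\in U$, any charts $\phi$ at $h(x)$ and $\psi$ at $x$ have a zoom such that $(\phi_\infty,\psi_\infty)$ itself has a zoom and $\psi_\infty(0)$ is not preperiodic.*

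*Proof.* By Birkhoff's theorem and (M), almost every $x\in U$ has the following properties. Its orbit equidistributes to $\nu$, and both $\|(g^n)'(x)\|$ and $\|(f^n)'(h(x))\|$ grow exponentially. In particular $x\in J_g$ and $h(x)\in J_f$.

By normality, $2^{-k}\|(g^{n(k)})'(x)\|$ is bounded, so $n(k)=O(k)$. Likewise $m(k)=O(k)$. Fix an integer $N$ such that
$$u(k):=Nk-s(k)\ge k\quad\text{for large }k.$$
For each large integer $v$, let $k_v$ be the largest $k$ with $u(k)\le v$. Then $k_v\to\infty$ and $k_v\le v$. For $i\ge1$ we have $u(k_v+i)>u(k_v)$, that is,
$$s(k_v+i)-s(k_v)<Ni.$$
So Lemma 6(b) applies to every subsequence of $(k_v)$. It remains to show that the set $\Omega$ of limit points of the sequence $g^{n(k_v)}(x)$ contains a point that is not preperiodic.

Since $u(k+1)\le u(k)+N$, we have $v-N<u(k_v)\le v$. Thus $v\mapsto k_v$ is at most $N$-to-one. By equicontinuity there is $K$ with $\operatorname{diam}\psi^{(k)}(D_K)<1$ for all large $k$, and so $n(k+K)>n(k)$. Hence $v\mapsto n(k_v)$ is at most $NK$-to-one. It is also $O(v)$, so its image has lower density $\kappa>0$.

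By equidistribution, every closed neighbourhood of the compact set $\Omega$ has $\nu$-measure at least $\kappa$. So $\nu(\Omega)\ge\kappa$. As $\nu$ has no atoms, $\Omega$ is uncountable, whereas there are only countably many preperiodic points. ∎

The next lemma is needed only under (C). Its argument is that of [JX].

**Lemma 8.** *Assume (C). Let $H$ be any $C^1$ diffeomorphism satisfying (J) on an open set meeting $J_g$. Then its domain contains a non-preperiodic point $x\in J_g$ such that any charts $\phi$ at $H(x)$ and $\psi$ at $x$ have a zoom.*

*Proof.* Like every open set meeting $J_f$, the image of $H$ contains a Cantor set $S\subset J_f$ of positive dimension that is invariant and uniformly expanding under some $f^\ell$. By (C) we can choose $x\in H^{-1}(S)$ conical and not preperiodic.

Let $n_j$ be the conical times of $x$, and put $r_j=\|(g^{n_j})'(x)\|^{-1}$. By Koebe's theorem and $x\in J_g$, we have $r_j\to0$. By uniform expansion, choose $m_j\in\ell\mathbb N$ with $r_j\|(f^{m_j})'(H(x))\|$ bounded away from $0$ and $\infty$. Both iterates have inverse branches along these orbits on balls of a fixed radius. By Koebe's theorem again, a subsequence is a zoom. ∎

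## 7. Proof of the Theorem

**The link.** Take $x$ from Proposition 7 under (M), or from Lemma 8 with $H=h$ under (C). Take Möbius charts $\psi$ at $x$ and $\phi$ at $h(x)$, and put $\eta=\phi^{-1}\circ h\circ\psi$. By (J), $(\phi,\eta,\psi)$ is a link.

If $C_g$ is a circle, choose $\psi$ with $\psi(\mathbb R)\subset C_g$, and modify $\eta$ off the real axis as follows. If $h$ is real analytic, replace $\eta$ by the holomorphic extension of $\eta|_{\mathbb R}$. Otherwise replace it by
$$t+iy\mapsto\eta(t)+iy\,\partial_t\eta(0).$$
The new germ is a diffeomorphism that agrees with the old one on $\psi^{-1}(J_g)$, so we still have a link. Its differential at $0$ is complex linear.

**The tangent link.** Lemma 3 gives a tangent link $(\phi_\infty,A,\psi_\infty)$ with $A=d\eta(0)$. Under (M), it satisfies the hypotheses of Proposition 5, by Proposition 7.

Under (C), apply Lemma 8 to a local branch of $\phi_\infty\circ A\circ\psi_\infty^{-1}$. This gives a small $z_1$ such that the recentred link
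$$\bigl(\phi_\infty(Az_1+\cdot),\ A,\ \psi_\infty(z_1+\cdot)\bigr)$$
satisfies those hypotheses.

In either case, Proposition 5 and the identity theorem give:

> $(*)$ The map $A$ is complex linear or antilinear. If it is complex linear, then $(\phi_\infty\circ A,\psi_\infty)$ takes its values in a special curve.

**Proof of (3).** If $A$ is antilinear, replace $f$ by $\bar f$ and $h$ by $z\mapsto\overline{h(z)}$, and conjugate the charts and zooms accordingly. This makes $A$ complex linear. By $(*)$ there is a special curve, and one of its forward images is periodic.

If the Julia sets are $\mathbb P^1$, then (J) shows that (M) holds with $\mu=\mu_f$ and $\nu=\mu_g$. By $(*)$, $dh(x)$ is complex linear or antilinear for $\mu_g$-almost every $x\in U$. These points are dense, $dh$ is continuous, and $h$ has constant orientation. So $h$ is holomorphic or antiholomorphic.

**Proof of (1) and (2).** Here $\eta$ preserves orientation, so $A$ is complex linear. The second part of Lemma 3 applies. For some $j$, on a non-empty open set,
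$$(\phi_j\circ\eta_j,\psi_j)=(\phi_\infty\circ A,\psi_\infty)\circ\tau_j.$$
The right side is holomorphic and, by $(*)$, takes its values in a special curve. So $\eta$, being real analytic, is holomorphic near $0$. Moreover $(f^{m_j},g^{n_j})\circ(\phi\circ\eta,\psi)$ takes its values in that curve. By the observation on preimages, $(\phi\circ\eta,\psi)$ takes its values in a special curve $Z$.

If $h$ is holomorphic, or if $J_g$ is not in a circle, then $\eta$ was not changed. So near $x$ the map $h$ is holomorphic and its graph lies in $Z$. By analytic continuation, both statements hold on all of $U$.

In the remaining case $\eta$ was not changed on $\mathbb R$, so $Z$ contains the graph of $h$ over an arc of $C_g$. By real analytic continuation, $Z$ contains the graph over the connected set $U\cap C_g$. ∎

**Remark.** The holomorphic case needs only one zoom, and the argument gives a pointwise criterion. Let $h$ be holomorphic and satisfy (J). Suppose that for a single non-preperiodic $x\in U$, both $\|(g^n)'(x)\|$ and $\|(f^n)'(h(x))\|$ grow exponentially. For a chart $\psi$ at $x$, the pair $(h\circ\psi,\psi)$ has $s(k)=O(k)$, as in Proposition 7. Lemma 6(a) and Proposition 5(b), with $A=\mathrm{id}$, then put the graph of $h$ in a special curve.
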